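# Triangle-free geometric intersection graphs with large chromatic number: a proof by one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb R^2$ be compact, arc-connected, and not an axis-aligned rectangle. Pawlik, Kozik, Krawczyk, Lasoń, Micek, Trotter and Walczak proved that translated and axis-scaled copies of $X$ form triangle-free families of arbitrarily large chromatic number. We give a short proof with no geometric induction. The copies are indexed by sequences of distinct integers and are given by a single formula. Their intersection graph has a one-line description, and Zykov's argument shows that its chromatic number is large.

## 1. Introduction

A *copy* of a set $X\subset\mathbb R^2$ is its image under a map $(x,y)\mapsto(\alpha x+\beta,\ \alpha' y+\beta')$ with $\alpha,\alpha'>0$. We identify a family of sets with its intersection graph. Sets are nonempty, and points and axis-parallel segments count as degenerate rectangles.

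**Theorem 1** (Pawlik et al. [9]). *Let $X\subset\mathbb R^2$ be compact and arc-connected, and not an axis-aligned rectangle. For every $k\ge1$ there is a finite triangle-free family $\mathcal F$ of copies of $X$ with $\chi(\mathcal F)>k$.*

Rectangles must be excluded, by a theorem of Asplund and Grünbaum [2]. The case of segments, first proved in [10], answers a question of Erdős.

### Previous proofs

The proof in [9] realizes the graphs of Burling [5] by a geometric recursion. Along with the family it maintains a system of rectangles called *probes*, each subject to four conditions. The induction hypothesis is strengthened to say that some probe sees many colours. Each step adds "diagonal" copies, nests inner families in an outer family, creates two kinds of new probes, and verifies the conditions for both kinds. Pournajafi [11] repeats this construction in her characterization of Burling graphs. I know of no essentially different proof for general $X$.

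For rectangular frames there is a second presentation, which constructs a strategy in an on-line colouring game and then encodes its game tree [9, Section 4]. Krawczyk and Walczak [7] developed this into a general method. Burling graphs also have several combinatorial descriptions [1, 6, 12]. The recursions used there carry distinguished stable sets or marked vertices, and a representation by copies of $X$ has to be supplied separately.

### What is new

We define a graph $G_N$ directly, without recursion, and prove Theorem 1 by showing that it is the intersection graph of the explicit copies (1) below. This simplifies each part of the argument.

* **Geometry.** There are no probes, intermediate families or invariants. We compare two copies at a time, in three short cases.
* **Triangles.** They are excluded immediately by the adjacency rule.
* **Colouring.** The only induction is on the bare statement $\chi(G_{2^k})>k$.

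The whole proof is Section 2. Section 3, which is not needed for Theorem 1, shows that the same graph also gives the size bound of [9] and its theorem on homothetic copies.

Several ideas are borrowed. The empty rectangle inside $X$, and the use of the vertical coordinate to encode a tree, come from [9]. The colouring argument is Zykov's [13]. Its on-line counterpart is Bean's strategy for forests [3], which is known to underlie the earlier constructions [7]. Bowler and Pitz [4] used a graph on injective sequences for a different problem. Finally, I do not claim a new obstruction to colouring: triangle-free string graphs of large chromatic number always contain large Burling graphs [1]. The contribution is the description of $G_N$ and its closed-form representation.

The only outside result we use is the classical fact that paths joining the two pairs of opposite sides of a rectangle must meet (see [8]). The proof in [9] uses it too.

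**Crossing fact.** *A path in $[x_0,x_1]\times[y_0,y_1]$ from the bottom side to the top side meets every path in $\mathbb R\times[y_0,y_1]$ that visits both lines $x=x_0$ and $x=x_1$.*

This is equivalent to the usual form, since the second path has a subpath inside the rectangle joining the left and right sides.

## 2. The proof

### 2.1. The graph

A *word* over a finite set $A$ of integers is a nonempty sequence of **distinct** elements of $A$, called its letters. The graph $G(A)$ has these words as vertices, and the following edges:

> A word $h_1\dots h_n$ is adjacent to its proper prefix $h_1\dots h_m$ if $h_n$ is the first letter after $h_m$ that is smaller than $h_m$.

Up to isomorphism, $G(A)$ depends only on $|A|$. Put $G_N=G(\{0,\dots,N-1\})$. For example, the words $1,\ 130,\ 13,\ 132,\ 1320$ form a 5-cycle in $G_4$.

**Lemma 2.** *Every $G_N$ is triangle-free, and $\chi(G_{2^k})>k$ for all $k\ge0$.*

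*Proof.* A triangle would consist of a word $w$, a proper prefix $v$ of $w$, and a proper prefix $u$ of $v$. Both $v$ and $w$ would end at the first letter of $w$ after $u$ that is smaller than the last letter of $u$. Then $v=w$, a contradiction.

For the second claim we use induction on $k$, the case $k=0$ being trivial. Fix a proper colouring of $G_{2^k}$, and split the nonzero letters into the blocks
$$A_i=\{2^i,\dots,2^{i+1}-1\},\qquad 0\le i<k.$$
Choose words $w_i$ over $A_i$, one after another, so that the $k$ concatenations
$$w_0,\quad w_0w_1,\quad\dots,\quad w_0w_1\cdots w_{k-1}$$
have distinct colours. This is possible: as $w$ ranges over the words over $A_i$, the vertices $w_0\cdots w_{i-1}w$ induce a graph isomorphic to $G_{2^i}$, so they use more than $i$ colours.

The blocks are increasing and $0$ is the smallest letter. Hence $w_0w_1\cdots w_{k-1}0$ is adjacent to all $k$ chosen vertices, and it needs a further colour. ∎

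### 2.2. A hole in $X$

Let $X$ be as in Theorem 1. It is not a point or an axis-parallel segment, so we may assume that its bounding box is $[0,1]^2$. Since $X$ is closed and is not the whole square, it misses some rectangle
$$E=[a,b]\times[c,d],\qquad 0<a<b<1,\quad 0<c<d<1.$$
Let $S=\mathbb R\times[c,d]$.

Paths in $S\setminus X$ cannot lead from $E$ to both of the lines $x=0$ and $x=1$. Two such paths, joined inside $E$, would contradict the crossing fact, because $X$ contains a path from the bottom of the square to the top. Mirroring a family does not change its intersection graph. So, replacing $X$ by its mirror image if necessary, we may assume:

$$\text{Every path in $S$ from $E$ to the line $x=1$ meets $X$.}\tag{$*$}$$

### 2.3. The copies

Fix $N$, and choose $\delta$ with $0<\delta<a$ and $2N\delta\le\min(b-a,\ d-c)$. The maps
$$f_h(y)=c+\delta(2h+y),\qquad h=0,\dots,N-1,$$
send $[0,1]$ to pairwise disjoint subintervals of $[c,d]$. For each vertex $v=h_1\dots h_n$ of $G_N$, let $X_v=T_v(X)$, where

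$$\boxed{\,T_v(x,y)=\Big(a\big(\delta^{h_1}+\dots+\delta^{h_{n-1}}\big)+\delta^{h_n}x,\ \ f_{h_1}\circ\dots\circ f_{h_n}(y)\Big).}\tag{1}$$

Informally, appending a letter $h$ gives a flat copy of width $\delta^h$ that starts at the left edge of the hole of the previous copy.

**Lemma 3.** *For distinct words $u$ and $v$, the copies $X_u$ and $X_v$ are distinct, and they intersect if and only if $u$ and $v$ are adjacent in $G_N$.*

*Proof.* Suppose that neither word is a prefix of the other. At the first position where they differ they use two maps $f_h$ with disjoint images of $[0,1]$. So $X_u$ and $X_v$ have disjoint projections to the $y$-axis.

Now let $v=h_1\dots h_n$ and $u=h_1\dots h_m$ with $m<n$. Apply $T_u^{-1}$. This turns $X_u$ into $X$, and $X_v$ into a copy $Y$ whose $y$-coordinates lie in $f_{h_{m+1}}([0,1])$. Thus $Y\subset S$, and in particular $Y\ne X$. By (1), the projection of $Y$ to the $x$-axis is $[L,\ L+r_n]$, where
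$$r_i=\delta^{\,h_i-h_m},\qquad L=a+a\sum_{m<i<n}r_i .$$
Here $r_i\le\delta$ if $h_i>h_m$, and $r_i\ge1/\delta$ if $h_i<h_m$. Consider the first letter of $v$ after $h_m$ that is smaller than $h_m$.

1. **There is none.** Then $a\le L$ and $L+r_n\le a+N\delta\le b$. So $Y\subset E$, and $Y$ misses $X$.
2. **It is $h_n$.** Then $a\le L\le b$ and $L+r_n>1$. So $Y$ contains a path in $S$ from $E$ to the line $x=1$, and $Y$ meets $X$ by $(*)$.
3. **It comes before $h_n$.** Then $L>a/\delta>1$. So $Y$ lies strictly to the right of $X$.

The copies meet exactly in case 2, which is the adjacency rule of $G_N$. ∎

Lemmas 2 and 3 with $N=2^k$ prove Theorem 1. ∎

**Example.** For the segment from $(0,0)$ to $(1,1)$, take $(a,b,c,d)=(\frac15,\frac25,\frac35,\frac45)$ and $\delta=\frac1{10N}$. Then (1) gives explicit rational endpoints for families of segments answering Erdős's question.

## 3. Complements

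### 3.1. The number of copies

The graph $G_N$ has fewer than $e\cdot N!$ vertices. So Section 2 already gives families of $n$ copies with chromatic number at least $(1-o(1))\log_2\log_2 n$.

The family in [9] has exactly $s_k+p_k=\Theta(2^{2^{k-1}})$ members, where
$$s_1=p_1=1,\qquad s_{k+1}=s_k+p_ks_k+p_k^2,\qquad p_{k+1}=2p_k^2.$$
To recover this count, we discard some copies by running Burling's recursion on words. No further geometry is needed.

**Proposition 4.** *For $k\ge1$, the graph $G_{2^k}$ has an induced subgraph with $s_k+p_k$ vertices and chromatic number greater than $k$.*

*Proof.* We define sets $P_k$ of words over $\{1,\dots,2^k-1\}$. Let $P_1=\{1\}$. Given $P_k$, let $z$ be the letter $2^k$, write $w^+$ for $w$ with $2^k$ added to each letter, and put
$$P_{k+1}=\{uv^+,\ uv^+z : u,v\in P_k\}.$$
Let $W_k$ be the set of nonempty prefixes of words in $P_k$, including those words themselves. Then $W_{k+1}$ consists of $W_k$, the words $uw^+$, and the words $uv^+z$, where $u,v\in P_k$ and $w\in W_k$. Hence $|P_k|=p_k$ and $|W_k|=s_k$.

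Call a nonempty prefix $w$ of $u$ *open in $u$* if no later letter of $u$ is smaller than the last letter of $w$. We claim that in every proper colouring of $W_k$, the open prefixes of some $u\in P_k$ use at least $k$ colours. This is clear for $k=1$.

Given a proper colouring of $W_{k+1}$, choose $u\in P_k$ whose open prefixes use a set $C$ of at least $k$ colours. The words $uw^+$ with $w\in W_k$ induce a graph isomorphic to the one on $W_k$. So there is $v\in P_k$ such that the words $uw^+$, with $w$ open in $v$, use a set $D$ of at least $k$ colours.

If $C\ne D$, the open prefixes of $uv^+$ use all of $C\cup D$, which has more than $k$ colours. If $C=D$, then $uv^+z$ has neighbours of every colour in $C$, so its own colour is outside $C$. Its open prefixes use this colour and all of $C$. This proves the claim.

Finally, add to $W_k$ the $p_k$ words $u0$ with $u\in P_k$. Each $u0$ is adjacent to all open prefixes of $u$, so more than $k$ colours are needed. ∎

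### 3.2. Homothetic copies

Following [9, Section 3], call $X$ *anchored* if, after an invertible affine transformation, it lies in $U=[0,1]\times(0,1)$ and has the following property. For every $\varepsilon\in(0,1)$ there is a closed axis-aligned square $E(\varepsilon)\subset U\setminus X$ of side $\xi(\varepsilon)>0$, at distance $\varepsilon\xi(\varepsilon)$ from the right side of $U$, such that $(1+\varepsilon)\xi(\varepsilon)<\varepsilon$ and $X$ contains:

* **(L)** a path from the left side of $U$ to the vertical line through the left side of $E(\varepsilon)$;
* **(R)** a bottom-to-top path in the rectangle between the right side of $E(\varepsilon)$ and the right side of $U$.

It is proved in [9] that homothets of an anchored set form triangle-free families of arbitrarily large chromatic number. This follows from Lemma 2 and the next proposition, whose proof uses the same three cases as Lemma 3.

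**Proposition 5.** *If $X$ is anchored, then every $G_N$ is the intersection graph of a family of positive homothets of $X$.*

*Proof.* Invertible affine maps preserve the relation of being homothetic, so we may assume that $X$ itself has the stated property. Put $q=1/(3N)$. For $h=N-1,\dots,0$, in this order, define
$$\varepsilon_h=q^N\prod_{h<j<N}\varepsilon_j\xi_j,\qquad \xi_h=\xi(\varepsilon_h).$$
Then $\xi_j<\varepsilon_j<\varepsilon_h$ whenever $j<h$. For $v=h_1\dots h_n$ put
$$\sigma_v=q^n\xi_{h_1}\cdots\xi_{h_{n-1}},\qquad t_v=\xi_{h_n}\sigma_v,\qquad g_v=\varepsilon_{h_n}t_v,$$
so that $g_v<t_v<\sigma_v$.

Let $X_v$ be a translate of $\sigma_vX$. Call the corresponding images of $U$ and $E(\varepsilon_{h_n})$ its *box* and its *hole*. Position it horizontally so that their projections to the $x$-axis are, respectively,
$$[-g_v-\sigma_v,\ -g_v]\qquad\text{and}\qquad[-2g_v-t_v,\ -2g_v].$$
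Give the boxes of the one-letter words disjoint vertical ranges. The one-letter extensions of a word $u$ have boxes of side $qt_u$, and there are fewer than $N$ of them. Give them disjoint vertical ranges inside the vertical range of the hole of $X_u$.

If neither of two words is a prefix of the other, their sets are now disjoint. So let $u=h_1\dots h_m$ be a proper prefix of $v=h_1\dots h_n$. Then $X_v$ lies in the vertical range of the hole of $X_u$, and
$$\sigma_v=q^{\,n-m}\xi_{h_{m+1}}\cdots\xi_{h_{n-1}}t_u\le t_u/3.$$
In particular $X_v\ne X_u$. The letters are distinct and $n-m\le N-1$, so the definition of the $\varepsilon_h$ gives two estimates.

* If $h_i>h_m$ for all $m<i<n$, then $\sigma_v\ge\varepsilon_{h_m}t_u/q\ge3g_u$. If also $h_n>h_m$, the same bound holds for $g_v$.
* If $h_i<h_m$ for some $m<i\le n$, then $t_v\le q\xi_{h_i}t_u<g_u/3$. If $i<n$, the same bound holds for $\sigma_v$.

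Consider again the first letter of $v$ after $h_m$ that is smaller than $h_m$.

1. **There is none.** Then $g_v\ge3g_u$ and $g_v+\sigma_v<t_u$. So $X_v$ lies in the hole of $X_u$.
2. **It is $h_n$.** Path (L) of $X_v$ runs from $x=-g_v-\sigma_v<-2g_u$ to $x=-2g_v-t_v>-g_u$. By the crossing fact, it meets path (R) of $X_u$.
3. **It comes before $h_n$.** Then $g_v+\sigma_v<g_u$. So $X_v$ lies strictly to the right of $X_u$.

Again the sets meet exactly in case 2. ∎
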